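\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\def\E{{\bf E}}
\def\PP{\mathbb{P}}
\def\R{\mathbb{R}}
\def\A{\mathfrak{A}}
\def\G{\mathfrak{G}}
\def\LL{\mathcal{L}}
\def\TT{\mathcal{T}}
\def\EE{\mathcal{E}}
\def\ii{\mathbf{i}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Decay rates in discretized stochastic systems]
{Almost sure stability and the sharp error in decay rates for discretized
linear stochastic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study one-step discretizations, with step $h$, of the It\^o system
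\[
 dX=A_0X\,dt+\sum_{k=1}^m A_kX\,dW^k,\qquad X(0)\in\R^d,
\]
where the matrices $A_k$ are arbitrary and the noise in the scheme may be
unbounded.

We prove that a method of weak order $p$ reproduces the almost sure exponential
rate of every solution with error $O(h^{p/(2p+2)})$. No commutativity,
irreducibility or hypoellipticity is assumed, and the constant depends on the
matrices only through their size and their norms. This gives a universal step
size condition under which both stability and instability are preserved.

The exponent is optimal for every integer $p$. For the Euler--Maruyama and
Milstein methods the order is $1/4$ rather than $1$, and no weak Taylor method
reaches order $1/2$. By contrast, methods composed of matrix exponentials keep
their full order $p$ for all Lyapunov exponents of every system.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
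\section{Introduction}

This paper is concerned with the long-time behavior of the system
\begin{equation}\label{eq:euler}
 x_{n+1}=\Bigl(I+hA_0+\sqrt h\sum_{k=1}^m\xi^k_{n+1}A_k\Bigr)x_n,
 \qquad x_0=x\in\R^d\setminus\{0\},
\end{equation}
and of its implicit and higher order analogues. Here $A_0,\dots,A_m$ are real
matrices and $\xi_n$ are i.i.d.\ random vectors with mean zero and identity
covariance. Equation \eqref{eq:euler} is the Euler--Maruyama scheme for
\begin{equation}\label{eq:sde}
 dX=A_0X\,dt+\sum_{k=1}^mA_kX\,dW^k,\qquad X(0)=x,
\end{equation}
which is the general form of the linearization of an autonomous It\^o equation
at an equilibrium. The almost sure (a.s.) rates of decay or growth
\[
 \lambda(x)=\lim_{t\to\infty}\frac{\ln|X(t)|}{t},\qquad
 \lambda_h(x)=\lim_{n\to\infty}\frac{\ln|x_n|}{nh}
\]
exist and are nonrandom. Their maxima over $x$ are the top Lyapunov exponents
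$\lambda$ and $\lambda_h$, whose signs decide a.s.\ exponential stability. To
know when a simulation can be trusted on this point, one needs to know how far
$\lambda_h$ can be from $\lambda$.

For scalar equations the answer is well understood \cite{Hig,HMY}. Appleby,
Berkolaiko and Rodkina \cite{ABR} introduced a discrete It\^o formula which
handles unbounded noise, and obtained stability, instability and decay rates
for nonlinear scalar equations. The formula was applied in \cite{BBKR} to a
particular two-dimensional test system. Recent two-sided results concern scalar
Milstein schemes \cite{HTT} and a specific mechanical model \cite{CHW}. For a
fixed system with $\lambda<0$, stability of the scheme for sufficiently small
$h$ follows from the work of Mao \cite{Mao} on small moments; that approach
gives no lower bound on $\lambda_h$. The result closest to ours is that of
Talay \cite{Tal}, who proved $\lambda_h-\lambda=O(h)$ under nondegeneracy
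hypotheses on the diffusion induced by \eqref{eq:sde} on the sphere. Without
such hypotheses even the continuity of Lyapunov exponents of random matrix
products is delicate, see \cite{AEV}.

We determine the worst-case order of the error over all systems
\eqref{eq:sde}. Put
\[
 K=\|A_0\|+\sum_{k=1}^m\|A_k\|^2 .
\]
Our principal result (Theorem~\ref{thm:main} in Section~\ref{sec:stab}) is
that a method of weak order $p$ satisfies
\begin{equation}\label{eq:main}
 |\lambda_h(x)-\lambda(x)|\le CK(Kh)^{\alpha},\qquad \alpha=\frac{p}{2p+2},
\end{equation}
for all $x\ne0$ and small $Kh$, where $C$ depends only on $d$, $m$ and the
method. For \eqref{eq:euler} with Gaussian noise $\alpha=1/4$. Thus this scheme
preserves stability and instability whenever $h\le c\lambda^4/K^5$.

The difficulty is that the motion on the sphere may mix arbitrarily slowly, or
not at all, so there need be no smooth solution of the Poisson equation to
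expand. We work instead with the functions $x\mapsto\E\ln|X(t)|$, slightly
averaged in $t$. In Section~\ref{sec:reg} we show that they have a modulus of
continuity which is uniform in both $t$ and the coefficients: roughly, a
perturbation of size $r^j$ along a product of $j$ Lie brackets changes them by
$O(r)$. Section~\ref{sec:ito} provides a discrete It\^o formula adapted to this
scaling. The integration by parts in Section~\ref{sec:reg} follows the theory
of Kusuoka and Stroock for finitely generated modules of brackets \cite{KS,Kus}.
Hilbert's basis theorem makes it applicable to all linear systems at once.

One might suspect that the loss of order in \eqref{eq:main} comes from the
proof. Section~\ref{sec:exact} shows that it does not. For the system with
\begin{equation}\label{eq:example}
 A_0=\begin{pmatrix}1&0&0\\0&\frac12&0\\0&0&\frac12\end{pmatrix}-\kappa I,\quad
 A_1=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix},\quad
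 A_2=\begin{pmatrix}0&0&1\\0&0&0\\1&0&0\end{pmatrix},
\end{equation}
where $0\le\kappa\le2$, scheme \eqref{eq:euler} with Gaussian noise satisfies
\[
 ch^{1/4}\le\lambda_h-\lambda\le Ch^{1/4}
\]
for all small $h$. There is a similar example for the weak Taylor method of
each order $p$ (Theorem~\ref{thm:sharp}). The loss can be avoided by using
products of matrix exponentials: for these the error is $O(h^p)$, uniformly
and for the whole Lyapunov spectrum (Theorem~\ref{thm:exp}). For other methods
we do not treat the rest of the spectrum.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Auxiliary Definitions and Facts}

We assume $K>0$. Let $\Phi_t$ be the fundamental matrix of \eqref{eq:sde}, let
$P_t\f(x)=\E\f(\Phi_tx)$, and put $W^0_t=t$.

\subsection{Methods}
Let $a_0,\dots,a_m$ be noncommuting letters. The letter $a_0$ has weight $2$
and the others have weight $1$. For a word $w$ we write $\|w\|$ for its total
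weight and $A_w$ for the corresponding product of the matrices $A_k$. A
\emph{method} is a random series $R=1+\sum_wc_ww$ over nonempty words. Its
one-step matrix is
\[
 G_h=R(hA_0,\sqrt hA_1,\dots,\sqrt hA_m)=I+\sum_wh^{\|w\|/2}c_wA_w ,
\]
and $x_n=\Psi_nx$, where $\Psi_n$ is a product of $n$ independent copies of
$G_h$. The \emph{exact method} is $S=1+\sum_wJ_ww$, where $J_w$ are the
iterated It\^o integrals over $[0,1]$. Its one-step matrix has the law of
$\Phi_h$.

\begin{assumption}\label{as:method}
The method $R$ has the following properties.
\begin{enumerate}
\item[(i)] For some $\rho>0$, all moments of $R^*=\sum_w|c_w|\rho^{\|w\|}$ are
finite.
\item[(ii)] For each $d$ there are $h_1,C_1>0$ such that
$\E(\ln^-|\det G_h|)^2\le C_1$ whenever $Kh\le h_1$.
\item[(iii)] It has weak order $p\in\{\frac12,1,\frac32,\dots\}$, that is,
\[
 \E[c_{w_1}\cdots c_{w_l}]=\E[J_{w_1}\cdots J_{w_l}]
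 \quad\text{if }\ \|w_1\|+\dots+\|w_l\|\le2p+1 .
\]
\end{enumerate}
\end{assumption}

Throughout, $\alpha=p/(2p+2)$. The method $S$ satisfies (i) for every $\rho$,
since $\|J_w\|_{L^q}\le C_q^n/\sqrt{n!}$ for words of $n$ letters. It satisfies
(ii) because $\ln\det\Phi_h$ is Gaussian.

\begin{remark}\label{rem:examples}
The $\vartheta$-Maruyama method is
\[
 R=(1-\vartheta a_0)^{-1}\Bigl(1+(1-\vartheta)a_0+\sum_k\xi^ka_k\Bigr),
\]
where $\xi$ has mean zero, identity covariance and all moments. It has $p=1$ if
the third moments of $\xi$ vanish, and $p=\frac12$ otherwise. The Milstein
method keeps the words of $S$ of weight at most $2$, and has $p=1$. The weak
Taylor method of integer order $p$ keeps the words with at most $p$ letters. It
satisfies (iii) because an omitted $J_w$ lies in a Wiener chaos of order
greater than $2p+1-\|w\|$.

Some condition like (ii) is needed even for $d=1$, since an atom of $G_h$ at
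zero gives $\lambda_h=-\infty$. It is automatic when $R^*$ is bounded. For
unbounded noise one can use the Carbery--Wright inequality \cite{CW}: a
polynomial $q$ of degree $n$ in a log-concave random vector of any dimension
satisfies $\PP(|q|\le\e\|q\|_{L^2})\le C_n\e^{1/n}$. This gives (ii) for the
Milstein and Taylor methods, where $\det G_h$ lies in a fixed finite sum of
chaoses and is close to $1$ in $L^2$. It also gives (ii) for the
$\vartheta$-Maruyama method if $\xi$ has a bounded density. Indeed, applied to
the uniform law on a ball of radius $t$, for which $\|q\|_{L^2}\ge c|q(0)|$, it
yields $\PP(|\det G_h|\le\e)\le Ct^m\e^{1/d}+C/t$.
\end{remark}

\subsection{Three classical facts}

\begin{lemma}[Furstenberg--Kifer \cite{FK}]\label{lem:FK}
Let $g_n$ be i.i.d.\ invertible matrices with $\E\ln^+\|g_1^{\pm1}\|<\infty$.
For every $x\ne0$, the sequence $n^{-1}\ln|g_n\cdots g_1x|$ converges a.s.\ to a
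nonrandom limit.
\end{lemma}

The sequence is uniformly integrable, so $\lambda(x)$ and $\lambda_h(x)$ are
also the limits of the corresponding expectations.

\begin{lemma}[Norris; see {\cite[Lemma 2.3.2]{Nua}}]\label{lem:norris}
Let $dY=b\,dt+\sigma\cdot dW$ and $db=b'\,dt+\sigma'\cdot dW$, with nonrandom
initial values. Suppose that $\sup_{t\le1}(|b|+|\sigma|+|b'|+|\sigma'|)$ has
all moments. Then for every $n$
\[
 \PP\Bigl(\int_0^1Y^2dt<\e^9,\ \int_0^1(b^2+|\sigma|^2)\,dt\ge\e\Bigr)
 \le C_n\e^n,
\]
where $C_n$ depends only on $n$ and on bounds for these moments.
\end{lemma}

\begin{lemma}\label{lem:ode}
Let $f$ solve a monic homogeneous linear differential equation of order $d$
with constant coefficients bounded by $C_0$. For $j\ge1$ and $\mu>0$, the set
\[
 \{t\in[0,1]:|f^{(j)}(t)|>\mu^j|f(t)|\}
\]
has measure at most $C(d,j,C_0)/\mu$.
\end{lemma}

\begin{proof}
On this set $|f^{(i+1)}|>\mu|f^{(i)}|$ for some $i<j$, and $f^{(i)}$ solves the
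same equation. So we may take $j=1$ and $f\not\equiv0$. Normalize the maximum
of $|f|$ on the complex unit disc to be $1$, attained at $t_0$. By Cauchy's
estimates and the equation, $|f|\le C$ for $|t-t_0|\le8$. Jensen's formula
bounds the number of zeros $t_i$ with $|t_i-t_0|\le4$. Landau's lemma
\cite[\S3.9, Lemma $\alpha$]{Tit} gives $f'/f=\sum_i(t-t_i)^{-1}+O(1)$ for
$|t-t_0|\le2$, and the claim follows.
\end{proof}

\subsection{A scale of norms}
From here to the end of Section~\ref{sec:reg} we assume that $K\le K_0$ and
that $h$ is small. Constants, and the threshold for $h$, may depend on $d$,
$m$, $K_0$, the method, the orders of derivatives and moments, and a time
horizon $T$. They never depend otherwise on the matrices. A \emph{bounded
combination} is a linear combination whose coefficients are bounded by such a
constant.

Put $V_0=A_0-\frac12\sum_{k\ge1}A_k^2$ and $V_k=A_k$ for $k\ge1$, so that
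$d\Phi=\sum_{k\ge0}V_k\Phi\circ dW^k$. The brackets
\[
 V_{[\nu]}=[\dots[V_{k_1},V_{k_2}],\dots,V_{k_n}],\qquad
 \nu=(k_1,\dots,k_n),\quad k_1\ne0,
\]
span the Lie ideal generated by $V_1,\dots,V_m$. Regard the entries of
$A_0,\dots,A_m$ as indeterminates. By Hilbert's basis theorem, the module which
these brackets generate over the polynomial ring is generated by those of
length $n\le n_0$, for some $n_0=n_0(d,m)$. List the latter as $Z_1,\dots,Z_N$,
one for each sequence $\nu$, with $Z_k=V_k$ for $k\le m$. Put $Z_0=V_0$.
Polynomials are bounded on $\{K\le K_0\}$, and therefore
\begin{equation}\label{eq:lie}
 [Z_i,Z_j]\ \text{ is a bounded combination of }Z_1,\dots,Z_N,
 \qquad 0\le i,j\le N.
\end{equation}
For $\ii=(i_1,\dots,i_n)$ write $Z_\ii=Z_{i_1}\cdots Z_{i_n}$ and $|\ii|=n$. The
same argument gives $L=L(d,m)\ge2$ such that each product of $L+1$ factors is a
bounded combination of shorter nonempty products. By iteration,
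\begin{equation}\label{eq:assoc}
 Z_{\ii'}=\sum_{1\le|\ii|\le L}c_\ii Z_\ii\quad\text{with}\quad
 \sum|c_\ii|\le C^{|\ii'|},\qquad |\ii'|>L .
\end{equation}

Let $\A$ be the span of all nonempty products of the $A_k$, and let $\G$ be the
set of invertible matrices in $I+\A$. For $0<r\le1$ define a norm on $\A$ by
\[
 \|M\|_r=\min\Bigl\{\sum|c_\ii|\,r^{-|\ii|}:\
 M=\sum_{1\le|\ii|\le L}c_\ii Z_\ii\Bigr\}.
\]
For $g\in\G$ put $\ell(g)=1+\ln(1+\|g-I\|_1)+\ln^-|\det g|$.

\begin{lemma}\label{lem:norm}
The following hold uniformly in $r\in(0,1]$ and $t\le T$.
\begin{enumerate}
\item[(i)] For some $C_*\ge1$ we have $\|M\|\le C_*\|M\|_r$ and
$\|MM'\|_r\le C_*\|M\|_r\|M'\|_r$. Also $\|A_w\|_r\le(C/r)^{\|w\|}$.
\item[(ii)] $\G$ is a group and $\ell(g^{-1})\le C\ell(g)$. Moreover
$\E\ell(G_h)^2+\E\ell(\Phi_t)^2\le C$.
\item[(iii)] $\|\Phi_tM\Phi_t^{-1}\|_r\le\zeta_t\|M\|_r$ for all $M\in\A$, where
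$\zeta_t$ has bounded moments of every order.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:assoc}, since shortening a product can only
decrease $r^{-|\ii|}$. For (ii), let $g=I+M$. By the Cayley--Hamilton theorem,
$(\det g)g^{-1}$ is a polynomial in $M$ of degree less than $d$, with
coefficients bounded by $C(1+\|M\|)^d$. Since $g^{-1}-I=-Mg^{-1}$, the first
two claims follow. The moment bounds follow from
Assumption~\ref{as:method}(i),(ii) and their counterparts for $S$.

For (iii), use \eqref{eq:lie} to choose bounded matrices $B_k$, indexed by
$0,\dots,N$ and with zero column $0$, such that
$[Z_i,V_k]=\sum_j(B_k)_{ij}Z_j$. When $Z_i=V_{[\nu]}$ with $\nu$ shorter than
$n_0$, we take row $i$ of $B_k$ to be the unit vector at the sequence $\nu k$.
Let
\[
 dH=\sum_{k=0}^mB_kH\circ dW^k,\qquad H(0)=I .
\]
Then
\begin{equation}\label{eq:Ad}
 \Phi_t^{-1}Z_i\Phi_t=\sum_jH_{ij}(t)Z_j,
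\end{equation}
because both sides solve the same linear system. Hence
$\Phi_tZ_i\Phi_t^{-1}=\sum_j(H(t)^{-1})_{ij}Z_j$, and we may take
$\zeta_t=C(1+\|H(t)^{-1}\|)^L$.
\end{proof}

We fix $\e_0=1/(2C_*)$. If $\|M\|_r\le\e_0$, then $I+M\in\G$ and
\begin{equation}\label{eq:inv}
 \|(I+M)^{-1}-I\|_r\le2\|M\|_r\le1 .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discretized It\^o formula for systems}\label{sec:ito}

A measurable function $\f$ on $\R^d\setminus\{0\}$ is called \emph{tame} if
\[
 |\f(gx)-\f(x)|\le C_0\,\ell(g)\qquad\text{for all }g\in\G,\ x\ne0 .
\]
Constants in this section may also depend on $C_0$. Bounded functions and
$\ln|x|$ are tame. We put
\[
 \omega_r(\f)=\sup\{|\f((I+M)x)-\f(x)|:\ x\ne0,\ \|M\|_r\le\e_0\}.
\]
If $g\mapsto\f(gx)$ is $C^n$ on $\G$ for every $x$, we let $[\f]_{r,n}$ be the
least constant for which the directional derivatives satisfy
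\[
 |D^l\f(x)(M_1x,\dots,M_lx)|\le[\f]_{r,n}\prod_{i=1}^l\|M_i\|_r,
 \qquad 1\le l\le n,\quad x\neq0,\quad M_i\in\A .
\]
Finally, let
\[
 \TT^R_j\f(x)=\sum_{l\ge1}\frac1{l!}\sum_{\|w_1\|+\dots+\|w_l\|=j}
 \E[c_{w_1}\cdots c_{w_l}]\,D^l\f(x)(A_{w_1}x,\dots,A_{w_l}x).
\]
By Assumption~\ref{as:method}(iii), $\TT_j^R=\TT_j^S$ for $j\le2p+1$.

\begin{theorem}\label{thm:ito}
Let Assumption~\ref{as:method} hold and let $h^\alpha\le r\le1$. If $\f$ is
tame and $[\f]_{r,n}<\infty$, then, uniformly in $x$,
\[
 \E\f(G_hx)=\f(x)+\sum_{j=1}^{n-1}h^{j/2}\,\TT_j^R\f(x)
 +O\bigl(h^{n/2}(1+r^{-n}[\f]_{r,n})\bigr).
\]
\end{theorem}

\begin{proof}
As in \cite{ABR}, we separate a Taylor expansion from the contribution of large
values of the noise. Put $\e=\sqrt h/r\le h^{1/2-\alpha}$ and
$M(z)=\sum_wz^{\|w\|}c_wA_w$. By Lemma~\ref{lem:norm}(i), for
$0\le z\le\sqrt h$,
\[
 \|M(z)\|_r\le C\e R^*,\qquad \|M^{(j)}(z)\|_r\le C_jr^{-j}R^* .
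\]
Let $\Omega_0$ be the event $\{C\e R^*\le\e_0\}$. Its complement has
probability $O(\e^q)$ for every $q$.

For $M'\in\A$ we have
\begin{equation}\label{eq:shift}
 M'x=M'(I+M)^{-1}\cdot(I+M)x .
\end{equation}
Together with \eqref{eq:inv} and the chain rule, this gives
\[
 \Bigl|\frac{d^j}{dz^j}\f\bigl((I+M(z))x\bigr)\Bigr|
 \le C[\f]_{r,n}\,r^{-j}(1+R^*)^j,\qquad 1\le j\le n .
\]
The bound holds for all $z\le\sqrt h$ on $\Omega_0$, and at $z=0$ almost
surely. The $j$th Taylor coefficient at $z=0$ has mean $\TT^R_j\f(x)$. On
$\Omega_0$ the Taylor remainder at $z=\sqrt h$ has mean $O([\f]_{r,n}\e^n)$.
The Taylor terms on the complement of $\Omega_0$ obey the same bound. Lastly,
by tameness and Lemma~\ref{lem:norm}(ii),
\[
 \E\bigl[|\f(G_hx)-\f(x)|;\,\Omega_0^c\bigr]\le C\,\PP(\Omega_0^c)^{1/2}
 =O(h^{n/2}).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:weak}
Let Assumption~\ref{as:method} hold, let $\f$ be tame, and let $nh\le T$. Then
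the quantity $\sup_x|\E\f(\Psi_nx)-P_{nh}\f(x)|$ is at most
\begin{enumerate}
\item[a)] $Ch^p\bigl(1+r^{-2p-2}[\f]_{r,2p+2}\bigr)$, for any
$r\in[h^\alpha,1]$;
\item[b)] $C\bigl(\omega_r(\f)+h^p\bigr)$, for $r=h^\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part a). For $t\le T$ we have $|P_t\f-\f|\le C$, so $P_t\f$ is tame. Since
$\Phi_tMx=(\Phi_tM\Phi_t^{-1})\Phi_tx$, Lemma~\ref{lem:norm}(iii) gives
$[P_t\f]_{r,2p+2}\le C[\f]_{r,2p+2}$. The same lemma and \eqref{eq:shift}
justify differentiation under the expectation. Apply Theorem~\ref{thm:ito} to
$P_t\f$, once for $R$ and once for $S$. The terms with $j\le2p+1$ cancel, so
\[
 |\E P_t\f(G_hx)-P_{t+h}\f(x)|\le
 Ch^{p+1}\bigl(1+r^{-2p-2}[\f]_{r,2p+2}\bigr).
\]
The usual telescoping sum \cite{TT} over the $n\le T/h$ steps proves a).

Part b). By John's theorem there is a Euclidean norm on $\A$ with
$\|M\|_r\le|M|_r\le d\|M\|_r$. Let $\chi$ be a smooth probability density,
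fixed in orthonormal coordinates and supported in $|M|_r\le\e_0/2$. Put
\[
 \f^\sharp(x)=\int_\A\f((I+M')x)\chi(M')\,dM' .
\]
Then $|\f^\sharp-\f|\le\omega_r(\f)\le C$, so $\f^\sharp$ is tame. For small
$M$, the substitution $I+M''=(I+M')(I+M)$ gives
\[
 \f^\sharp((I+M)x)-\f(x)=\int_\A\bigl[\f((I+M'')x)-\f(x)\bigr]\,
 \chi\bigl((M''-M)(I+M)^{-1}\bigr)\,j(M)\,dM'',
\]
where $j(M)$ is the Jacobian of right multiplication by $(I+M)^{-1}$. By
Lemma~\ref{lem:norm}(i), multiplication in $\A$ has bounded structure constants
in orthonormal coordinates. Hence the kernel is smooth in $M$, and its
derivatives at $M=0$ are bounded and supported in $|M''|_r\le\e_0$. Thus
$[\f^\sharp]_{r,2p+2}\le C\omega_r(\f)$. Now apply a) to $\f^\sharp$ and note
that $h^pr^{-2p-2}=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regularity of the mean logarithm}\label{sec:reg}

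Let $\tau$ be independent of $W$, with density $q(t)$ proportional to
$\exp\bigl(-1/((t-1)(2-t))\bigr)$ on $(1,2)$. For an invertible matrix $U$
define
\begin{equation}\label{eq:u}
 u(x)=\E\ln|U\Phi_\tau x| .
\end{equation}
This function is smooth on $\R^d\setminus\{0\}$. Later $U$ will be the flow over
an arbitrarily long time, so we need estimates which do not depend on it. Write
$X_i\f(x)=\frac{d}{dt}\f(e^{tZ_i}x)|_{t=0}$.

\begin{theorem}\label{thm:reg}
With constants independent of $U$:
\begin{enumerate}
\item[(i)] $u$ is tame;
\item[(ii)] $|X_{i_1}\cdots X_{i_n}u|\le C_n$ for $n\ge1$ and
$0\le i_1,\dots,i_n\le N$;
\item[(iii)] $\omega_r(u)\le Cr$ for $0<r\le1$.
\end{enumerate}
\end{theorem}

\subsection{Auxiliary lemmas}
For a function $F$ on $GL_d(\R)$ put
$\partial_iF(g)=\frac{d}{dt}F(ge^{tZ_i})|_{t=0}$.

\begin{lemma}\label{lem:ibp}
Let $F$ be smooth, and let $F$ and its derivatives grow at most polynomially in
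$\|g\|+\|g^{-1}\|$. Then, with $C_n$ independent of $F$,
\[
 |\E\,\partial_{i_1}\cdots\partial_{i_n}F(\Phi_\tau)|
 \le C_n\|F(\Phi_\tau)\|_{L^2},\qquad 0\le i_1,\dots,i_n\le N .
\]
\end{lemma}

\begin{proof}
Part A. In \eqref{eq:Ad} we have $H_{i0}=0$ for $i\ge1$, and the block of $H$
with indices $1,\dots,N$ solves a closed equation. Here $H$ and $B_k$ denote
these blocks. Put
\[
 \Gamma_{ij}=\sum_{k=1}^m\int_0^1H_{ki}(s)H_{kj}(s)\,ds .
\]
We claim that $\Gamma^{-1}$ has bounded moments of all orders. For a unit
vector $v$ let $y(s)=H(s)v$, with components indexed by the sequences $\nu$.
Then $v^{\top}\Gamma v=\sum_{k=1}^m\int_0^1y_k^2\,ds$. For $\nu$ shorter than
$n_0$ our choice of $B_k$ gives $(B_ky)_\nu=y_{\nu k}$, so
\[
 dy_\nu=\sum_{k\ge1}y_{\nu k}\,dW^k
 +\Bigl(y_{\nu0}+\frac12\sum_{k\ge1}(B_k^2y)_\nu\Bigr)dt .
\]
Call a process small if its $L^2[0,1]$ norm is at most a constant times a fixed
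positive power of $\e$. By Lemma~\ref{lem:norris}, the following implications
hold outside an event of probability $O(\e^n)$, for every $n$. If $y_\nu$ is
small, then so are its drift and the $y_{\nu k}$ with $k\ge1$. Then the $dW^k$
coefficient $(B_k^2y)_\nu$ of $y_{\nu k}$ is small, and hence so is $y_{\nu0}$.
By induction on the length of $\nu$, the inequality $v^\top\Gamma v<\e$ forces
the whole vector $y$ to be small. But $|y(s)|\ge\|H(s)^{-1}\|^{-1}$, and
$\sup_{s\le1}\|H(s)^{-1}\|$ has bounded moments. Therefore
$\sup_v\PP(v^\top\Gamma v<\e)\le C_n\e^n$ for every $n$. The claim follows by
covering the unit sphere with a net, as in \cite[Lemma 2.3.1]{Nua}.

Part B. Let $t\ge1$. For $s\le1$ the Malliavin derivative of the flow is
$D^k_s\Phi_t=\Phi_t\Phi_s^{-1}Z_k\Phi_s$. By \eqref{eq:Ad},
\[
 D^k_sF(\Phi_t)=\sum_{j=1}^NH_{kj}(s)\,\partial_jF(\Phi_t).
\]
Put $\eta_i^k(s)=\sum_j(\Gamma^{-1})_{ij}H_{kj}(s)\mathbf 1_{[0,1]}(s)$. Then
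$\langle DF(\Phi_t),\eta_i\rangle=\partial_iF(\Phi_t)$ for $i\ge1$. So for any
smooth Wiener functional $\Theta$,
\[
 \E[\Theta\,\partial_iF(\Phi_t)]=\E[\delta(\Theta\eta_i)F(\Phi_t)],
\]
where $\delta$ is the Skorokhod integral. All Malliavin--Sobolev norms of
$H(s)$, $s\le1$, are bounded, because $H$ solves a linear equation with bounded
constant coefficients. By Part A the same is true of $\eta_i$. Iterating, and
using the continuity of $\delta$ in these norms \cite[\S1.5]{Nua}, we obtain
\begin{equation}\label{eq:ibp}
 |\E\,\partial_{i_1}\cdots\partial_{i_n}F(\Phi_t)|\le C_n\|F(\Phi_t)\|_{L^2},
 \qquad i_1,\dots,i_n\ge1,\quad t\ge1 .
\end{equation}

Part C. Let $\mathcal D=\partial_0+\frac12\sum_{k=1}^m\partial_k^2$. The laws of
$\Phi_t$ form a convolution semigroup, so
$\frac d{dt}\E F(\Phi_t)=\E\,\mathcal DF(\Phi_t)$. Every product of
$\partial_0,\dots,\partial_N$ is a bounded combination of operators
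$\mathcal D^j\partial_{i_1}\cdots\partial_{i_l}$ with $i_1,\dots,i_l\ge1$. This
follows by induction on the number of factors $\partial_0$: move one of them to
the left using \eqref{eq:lie}, and replace it by
$\mathcal D-\frac12\sum\partial_k^2$. Finally,
\[
 \E\,\mathcal D^j\partial_{i_1}\cdots\partial_{i_l}F(\Phi_\tau)
 =(-1)^j\int_1^2q^{(j)}(t)\,\E\,\partial_{i_1}\cdots\partial_{i_l}F(\Phi_t)\,dt .
\]
Since $\int(q^{(j)})^2/q<\infty$, the lemma follows from \eqref{eq:ibp} and the
Cauchy--Schwarz inequality.
\end{proof}

For fixed $U$ and $x$ put
\[
 \Lambda(g)=\max\Bigl\{1,\ \max_{1\le|\ii|\le L}
 \Bigl(\frac{|UgZ_\ii x|}{|Ugx|}\Bigr)^{1/|\ii|}\Bigr\}.
\]

\begin{lemma}\label{lem:tail}
For all $\mu>0$ we have $\PP(\Lambda(\Phi_\tau)>\mu)\le C/\mu$, where $C$ does
not depend on $U$ or $x$.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the finite set of sums of at most $L$ of the $Z_i$, with
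repetitions allowed. Take $Z\in\mathcal Z$ and $0\le F\in C_c^\infty(GL_d(\R))$.
The derivative of $\widetilde F(g)=\int_0^1(1-t)F(ge^{tZ})\,dt$ along $Z$ equals
$\int_0^1F(ge^{tZ})\,dt-F(g)$. Lemma~\ref{lem:ibp}, applied to $\widetilde F$,
therefore gives
\[
 \E F(\Phi_\tau)\le C\sup_g\int_0^1F(ge^{tZ})\,dt .
\]
By monotone convergence this extends to indicators of open sets. The components
of $t\mapsto Uge^{tZ}x$ solve the differential equation given by the
characteristic polynomial of $Z$. Applying Lemma~\ref{lem:ode} to each
component, we get
\begin{equation}\label{eq:powers}
 \PP\bigl(|U\Phi_\tau Z^jx|>\mu^j|U\Phi_\tau x|\bigr)\le C/\mu,
 \qquad Z\in\mathcal Z,\quad 1\le j\le L .
\end{equation}

By polarization, the symmetrization of a product $Z_\ii$ of length $j\le L$ is
a bounded combination of the powers $Z^j$, $Z\in\mathcal Z$. By \eqref{eq:lie},
$Z_\ii$ differs from its symmetrization by a bounded combination of shorter
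nonempty products. So if $\mu\ge1$ and none of the events in \eqref{eq:powers}
occurs, induction on $|\ii|$ gives $\Lambda(\Phi_\tau)\le C\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reg}}
Put $\mathcal N(U,x)=|Ux|+\sum_{1\le|\ii|\le L}|UZ_\ii x|$. For $g\in\G$,
relation \eqref{eq:assoc} shows that both $\mathcal N(Ug,x)$ and
$\mathcal N(U,gx)$ are at most $C(1+\|g-I\|_1)\mathcal N(U,x)$. Applying this
also to $g^{-1}$, we find
\[
 \Bigl|\ln\frac{\mathcal N(Ug,x)}{\mathcal N(U,x)}\Bigr|
 +\Bigl|\ln\frac{\mathcal N(U,gx)}{\mathcal N(U,x)}\Bigr|\le C\ell(g).
\]
Moreover $|Ugx|\le\mathcal N(Ug,x)\le C\Lambda(g)^L|Ugx|$. By
Lemmas~\ref{lem:norm}(ii) and~\ref{lem:tail}, the function
$F(g)=\ln|Ugx|-\ln\mathcal N(U,x)$ satisfies $\|F(\Phi_\tau)\|_{L^2}\le C$. In
particular $|u(x)-\ln\mathcal N(U,x)|\le C$, which proves (i). Since
\[
 X_{i_1}\cdots X_{i_n}u(x)=\E\,\partial_{i_n}\cdots\partial_{i_1}F(\Phi_\tau),
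\]
part (ii) follows from Lemma~\ref{lem:ibp}.

For (iii), it suffices by \eqref{eq:inv} to show that $u((I+M)x)-u(x)\le Cr$
whenever $I+M\in\G$ and $\|M\|_r\le1$. Write $M=\sum c_\ii Z_\ii$ with
$|c_\ii|\le r^{|\ii|}$. Let $Z$ be the part of this sum with $|\ii|=1$, and
define $M'$ by $I+M=e^Z(I+M')$. In the expansion of $e^{-Z}(I+M)$ the terms of
length one cancel. Shortening the long products by \eqref{eq:assoc}, we obtain
\[
 M'=\sum_{1\le|\ii|\le L}c'_\ii Z_\ii,\qquad |c'_\ii|\le Cr^{\max(2,|\ii|)} .
\]
By (ii), the factor $e^Z$ changes $u$ by at most $Cr$. For the other factor,
with $\Lambda=\Lambda(\Phi_\tau)$, Lemma~\ref{lem:tail} gives
\begin{align*}
 u((I+M')x)-u(x)&\le\E\ln\Bigl(1+C\sum_{j=2}^L(r\Lambda)^j\Bigr)
 \le C\,\E\ln(1+r^2\Lambda^2)\\
 &\le C\int_0^\infty\frac{2r^2\mu}{1+r^2\mu^2}\,\frac{d\mu}{\mu}\le Cr .
\end{align*}
This completes the proof.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
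\section{Stability, instability and decay rate}\label{sec:stab}

\subsection{A comparison theorem}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{as:method} hold. There are $C,h_0>0$, depending only on
$d$, $m$ and the method, such that for all matrices $A_0,\dots,A_m$, all
$x\ne0$ and all $h$ with $Kh\le h_0$,
\[
 |\lambda_h(x)-\lambda(x)|\le CK(Kh)^{p/(2p+2)} .
\]
The same bound holds for $|\lambda_h-\lambda|$.
\end{theorem}

\begin{proof}
Replace $A_0$ by $A_0/K$, the other $A_k$ by $A_k/\sqrt K$, and $h$ by $Kh$.
This leaves $G_h$ unchanged and divides both rates by $K$. So we may assume
$K=1$.

Suppose that for some $n$ and $\e$, all the functions \eqref{eq:u} satisfy
\begin{equation}\label{eq:block}
 \sup_x|\E u(\Psi_nx)-P_{nh}u(x)|\le\e .
\end{equation}
Let $u_j(x)=\E\ln|\Phi_{jnh+\tau}x|$. This is an average of the functions
\eqref{eq:u}, with $U$ distributed as $\Phi_{jnh}$, and $P_{nh}u_j=u_{j+1}$.
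Hence $|\E u_j(\Psi_nx)-u_{j+1}(x)|\le\e$ for all $x$, and by induction
\[
 |\E u_0(\Psi_{jn}x)-u_j(x)|\le j\e .
\]
The difference $u_0(x)-\ln|x|$ is bounded. Dividing by $jnh$ and letting
$j\to\infty$, we obtain
\begin{equation}\label{eq:tele}
 |\lambda_h(x)-\lambda(x)|\le\frac{\e}{nh}.
\end{equation}
By Corollary~\ref{cor:weak}\,b) and Theorem~\ref{thm:reg}(i),(iii), estimate
\eqref{eq:block} holds with $n=\lceil1/h\rceil$ and $\e=Ch^\alpha$. This proves
the first claim, and the second follows by taking maxima over $x$.
\end{proof}

It\^o's formula gives $|\lambda(x)|\le2K$, so the next statement is immediate.

\begin{corollary}\label{cor:stab}
Let Assumption~\ref{as:method} hold. There is $c>0$, depending only on $d$, $m$
and the method, with the following property. Suppose that
\[
 0<Kh\le c\,\bigl(|\lambda(x)|/K\bigr)^{2+2/p}.
\]
Then $\frac12\le\lambda_h(x)/\lambda(x)\le\frac32$. In particular, $x_n\to0$
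a.s.\ if $\lambda(x)<0$, and $|x_n|\to\infty$ a.s.\ if $\lambda(x)>0$. The same
comparison holds for the top exponents $\lambda_h$ and $\lambda$.
\end{corollary}

\subsection{Methods without loss of order}
Put $v_0=a_0-\frac12\sum_{k\ge1}a_k^2$ and $v_k=a_k$ for $k\ge1$. We call a
method \emph{exponential of order $p$} if
\[
 R=e^{L_s}\cdots e^{L_1},\qquad L_j=\sum_{k=0}^m\eta_{jk}v_k,
\]
where $s$ is fixed, the $\eta_{jk}$ have all moments, and $\E R$ agrees with
$\E S=e^{a_0}$ up to weight $2p+1$. Examples are $\exp(v_0+\sum\xi^kv_k)$ with
Gaussian $\xi$ ($p=1$), the Ninomiya--Victoir scheme \cite{NV} ($p=2$), and
cubature formulas of degree $2p+1$ with piecewise linear paths \cite{LV}.

\begin{theorem}\label{thm:exp}
For an exponential method of order $p$, all matrices $A_0,\dots,A_m$, all
$x\ne0$ and $Kh\le1$,
\[
 |\lambda_h(x)-\lambda(x)|\le CK(Kh)^p ,
\]
where $C$ depends only on $d$, $m$ and the method. The same bound holds for
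each of the $d$ Lyapunov exponents.
\end{theorem}

\begin{proof}
Again let $K=1$. Expand $u(G_hx)$ by Taylor's formula in one exponential factor
after another. By Theorem~\ref{thm:reg}(ii), the remainders and all terms of
weight at least $2p+2$ have mean $O(h^{p+1})$. The other terms are obtained
from $R$ by replacing each word $v_{k_1}\cdots v_{k_n}$ of weight $j\le2p+1$
with $h^{j/2}X_{k_n}\cdots X_{k_1}u(x)$. This replacement sends $a_0$ to $h\LL$,
where $\LL=X_0+\frac12\sum_{k=1}^mX_k^2$ is the generator of \eqref{eq:sde}.
Thus
\[
 \E u(G_hx)=\sum_{2j\le2p+1}\frac{h^j}{j!}\LL^ju(x)+O(h^{p+1}).
\]
By It\^o's formula and Theorem~\ref{thm:reg}(ii), $P_hu$ has the same
expansion. So \eqref{eq:block} holds with $n=1$ and $\e=Ch^{p+1}$, and
\eqref{eq:tele} gives the first claim.

The exterior power $\wedge^j\Phi_t$ solves a linear Stratonovich system whose
coefficients are the derivations induced by the $V_k$. Its constant $K$ is
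bounded, and its one-step matrix is $\wedge^jG_h$. The top exponent on
$\wedge^j\R^d$ is the sum of the first $j$ exponents on $\R^d$. Applying the
first claim for $j=1,\dots,d$ proves the second.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exact Order of the Error}\label{sec:exact}

We now show that Theorem~\ref{thm:main} cannot be improved. Let $m=2$. Our
condition on the method involves only its action on scalar equations. Define
random coefficients $\gamma_n(\theta)$ by the formal expansion
\[
 R_\theta(z)=R\bigl(z^2/2,\,-z\sin\theta,\,z\cos\theta\bigr),\qquad
 \ln R_\theta(z)=\sum_{n\ge1}\gamma_n(\theta)z^n .
\]
For the exact method $S_\theta(z)=e^{z\eta}$, where
$\eta=-W_1^1\sin\theta+W^2_1\cos\theta$. The coefficient $\gamma_n$ is a
polynomial of total weight $n$ in the $c_w$. Assumption~\ref{as:method}(iii),
applied to $\E\gamma_n^2$, therefore gives
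\begin{equation}\label{eq:gamma}
 \gamma_n(\theta)=0\quad\text{a.s.},\qquad 2\le n<p+1 .
\end{equation}

\begin{assumption}\label{as:defect}
One of the following holds.
\begin{enumerate}
\item[(A)] The order $p$ is an integer and $\E\gamma_{p+1}^2(\theta)\not\equiv0$.
In this case put $k=p+1$.
\item[(B)] Condition {\rm(A)} fails and $\E\gamma_{2p+2}(\theta)\not\equiv0$. In
this case put $k=2p+2$.
\end{enumerate}
\end{assumption}

\subsection{Main Results}
Identify $\R^{k+1}$ with the space of real homogeneous polynomials $x(s,y)$ of
degree $k$. For $0\le\kappa\le k$ consider the system with
\begin{equation}\label{eq:forms}
 A_1=\tfrac12(s\partial_s-y\partial_y),\quad
 A_2=\tfrac12(y\partial_s+s\partial_y),\quad
 A_0=\tfrac12(A_1^2+A_2^2)-\kappa I .
\end{equation}
For $k=2$, in the basis $s^2+y^2$, $s^2-y^2$, $2sy$, this is \eqref{eq:example}.

\begin{theorem}\label{thm:sharp}
Let Assumptions~\ref{as:method} and~\ref{as:defect} hold. There are $c,h_0>0$
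such that for system \eqref{eq:forms}, all $\kappa\in[0,k]$, all $x\ne0$ and all
$h\le h_0$,
\[
 \lambda(x)=\frac k4-\kappa,\qquad
 \lambda_h(x)\ge\lambda(x)+c\,h^{p/(2p+2)} .
\]
\end{theorem}

Take $\kappa=k/4+\e$ with $\e>0$ small. Then every solution of \eqref{eq:sde}
tends to zero a.s., while every nonzero numerical solution tends to infinity
a.s.\ if $(\e/c)^{2+2/p}<h\le h_0$. So the step size condition in
Corollary~\ref{cor:stab} is optimal up to a constant.

\begin{corollary}\label{cor:orders}
For the methods of Remark~\ref{rem:examples}, with $\xi$ bounded or having a
bounded density, the error $\lambda_h-\lambda$ for system \eqref{eq:forms} has
the following exact order.
\begin{center}
\begin{tabular}{lcc}
method & dimension & order\\ \hline
$\vartheta$-Maruyama, third moments zero & $3$ & $1/4$\\
$\vartheta$-Maruyama, some third moment nonzero & $4$ & $1/6$\\
Milstein & $5$ & $1/4$\\
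weak Taylor of order $p$ & $p+2$ & $p/(2p+2)$
\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
We check Assumption~\ref{as:defect}. For the $\vartheta$-Maruyama method put
$\eta=-\xi^1\sin\theta+\xi^2\cos\theta$. Then $\gamma_2=(1-\eta^2)/2$, which
cannot vanish for all $\theta$, and $\E\gamma_3=\E\eta^3/3$. This gives (A) when
$p=1$ and (B) when $p=\frac12$. For the Milstein method
$R_\theta=1+z\eta+z^2\eta^2/2$ with Gaussian $\eta$, so $\gamma_2=0$ and
$\gamma_4=\eta^4/8$. For the Taylor method
$\gamma_{p+1}=-\mathrm{He}_{p+1}(\eta)/(p+1)!$, where $\mathrm{He}_n$ is the
Hermite polynomial.
\end{proof}

\subsection{Main Construction and an Outline of the Proof}
Below $r=h^\alpha$, $\lambda=k/4-\kappa$, and all estimates are uniform in
$\kappa$. Factor a nonzero form as
\[
 x(s,y)=\prod_{j=1}^k(v_j^1s+v_j^2y),\qquad v_j\in\mathbb C^2 .
\]
We call the classes of the $v_j$ in the complex projective line the
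\emph{roots} of $x$, and use the metric
$\dist(v,v')=|\det(v,v')|/(|v||v'|)$. Put $n_j=|v_j|^2$ and
$\delta_j=|\det(v_j,\bar v_j)|$, so that $\delta_j/n_j=\dist(v_j,\bar v_j)$.
Define
\[
 u_*=\frac12\sum_j\ln(n_j+\delta_j),\quad
 D=\min\Bigl\{1,\ \frac12\sum_j\artanh\frac{\delta_j}{n_j}\Bigr\},\quad
 \sigma=\max_{i,j}\dist(v_i,v_j).
\]
The functions $u_*-\ln|x|$, $D$ and $\sigma$ are continuous on the projective
space of forms. The function $D$ is comparable to $\max_j\dist(v_j,\bar v_j)$,
so it measures how far the roots are from being real. Since $x$ is real,
$|x(1,i)|^2=|x(1,i)x(1,-i)|=\prod_j(n_j^2-\delta_j^2)^{1/2}$. Hence
\begin{equation}\label{eq:smooth}
 u_*-D=\ln|x(1,i)|\quad\text{on }\{D<1\},
\end{equation}
and in particular $u_*-D$ is smooth there.

\begin{remark}[Outline of the proof]
The exact flow draws the roots together towards a real point. The scheme
displaces a nearly multiple root by about $r$, and makes it nonreal with
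positive probability (Lemmas~\ref{lem:gen} and~\ref{lem:limit}). Below level
$1$, the function $D$ is a martingale along the flow, so it climbs from $r$ to
$1$ with probability of order $r$. Each such excursion adds a definite amount
to the growth of $\ln|x_n|$ (Lemma~\ref{lem:lower}). The mechanism is akin to
the one found by Derrida and Hilhorst \cite{DH} for nearly diagonal random
matrices; see also \cite{CGG}.
\end{remark}

\begin{lemma}\label{lem:flow}
For system \eqref{eq:forms} the following hold.
\begin{enumerate}
\item[(i)] $P_tu_*=u_*+\lambda t$. Consequently $\lambda(x)=\lambda$ for all
$x\neq0$.
\item[(ii)] $P_tD\le D$.
\item[(iii)] $P_t\sqrt D\le Ce^{-t/8}\sqrt D$ and
$P_t\sqrt\sigma\le Ce^{-t/8}\sqrt\sigma$.
\item[(iv)] $\omega_r(D)+\omega_r(\sigma)\le Cr$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $A_1,A_2$ are derivations. So, apart from the scalar factor
$e^{-\kappa t}$, the flow moves each $v=v_j$ according to
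\[
 dv=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix}v\circ dW^1
 +\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix}v\circ dW^2 .
\]
This flow is real and preserves determinants. Thus $\delta=\delta_j$ is
constant, and a direct computation shows that $n=|v|^2$ is a diffusion with
generator $n\partial_n+\frac12(n^2-\delta^2)\partial_n^2$.

This generator maps both $\ln(n+\delta)$ and $\ln(n-\delta)$ to $\frac12$. The
first fact gives (i). Together they show that $D(\Phi_tx)$, stopped when it
reaches $1$, is a martingale. As $D\le1$, this gives (ii). The image of
$n^{-1/2}$ under the generator is at most $-\frac18n^{-1/2}$. By the
Cauchy--Schwarz inequality, any two solutions therefore satisfy
\[
 \E\dist(v(t),v'(t))^{1/2}\le e^{-t/8}\dist(v(0),v'(0))^{1/2},
\]
which gives (iii).

For (iv), note that each $Z_i$ acts as a linear vector field in $(s,y)$ with
bounded coefficients. This includes
$Z_0=-\frac\kappa k(s\partial_s+y\partial_y)$. Suppose that $(-y,s)\in\mathbb
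C^2$ is at distance at least $\varrho$ from all roots of $x$. Then Leibniz's
rule gives $|Z_\ii x(s,y)|\le C\varrho^{-|\ii|}|x(s,y)|$. If $\|M\|_r\le\e_0$
and $\varrho=C'r$ with $C'$ large, it follows that $|Mx(s,y)|<|x(s,y)|$. So for
$0\le t\le1$ all roots of $(I+tM)x$ lie in the $k$ discs of radius $C'r$ about
the roots of $x$. Roots depend continuously on $t$, so each moves by at most
$2kC'r$. Finally, $D$ and $\sigma$ are Lipschitz functions of the roots.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\subsubsection{Auxiliary lemmas}
Fix $x\ne0$. The directions of $\Psi_nx$ form a Feller chain on a compact
projective space. Let $\pi_h$ be a limit point of the Ces\`aro averages of
their laws. It is stationary, and
\begin{equation}\label{eq:furst}
 h\lambda_h(x)=\int\E\ln\frac{|G_hx'|}{|x'|}\,\pi_h(dx'),
\end{equation}
because the integrand is continuous.

\begin{lemma}\label{lem:lower}
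There are $c,C,C_2>0$, independent of $x$ and $h$, such that
\[
 \int\sqrt\sigma\,d\pi_h\le C\sqrt r,\qquad
 \lambda_h(x)-\lambda\ge cr\,\pi_h(D>C_2^2r)-Ch^p .
\]
\end{lemma}

\begin{proof}
Choose $T=nh$, bounded independently of $h$, so that the factor $Ce^{-T/8}$ in
Lemma~\ref{lem:flow}(iii) is at most $\frac14$. Write $P=P_T$ and
$Q\f=\E\f(\Psi_n\,\cdot)$. Since $\omega_r(\sqrt\f)\le\omega_r(\f)^{1/2}$,
Corollary~\ref{cor:weak}\,b) and Lemma~\ref{lem:flow} give
\[
 QD\ge PD-Cr,\qquad Q\sqrt D\le\tfrac14\sqrt D+C\sqrt r,\qquad
 Q\sqrt\sigma\le\tfrac14\sqrt\sigma+C\sqrt r .
\]
Integrating the last inequality against $\pi_h$ proves the first claim.

Let $F=(D-C_2\sqrt{rD})_+$. On the set $\{D>C_2^2r\}$ we have
\[
 QF-F\ge-(D-PD)-Cr+\tfrac34C_2\sqrt{rD}-CC_2r\ge-(D-PD)+r,
\]
provided $C_2$ is large. Elsewhere $F=0$, so $QF-F\ge0\ge-(D-PD)$. By
stationarity,
\begin{equation}\label{eq:flux}
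 \int(D-PD)\,d\pi_h\ge r\,\pi_h(D>C_2^2r).
\end{equation}

By \eqref{eq:smooth}, the continuous function $u_*-D$ is smooth outside the
set $\{D=1\}$. Approximate $u_*-D-\ln|x|$ from above by a smooth function on
projective space, and glue the two by a cutoff near that set. This yields a
continuous function $\psi$ on projective space such that
\[
 0\le\psi\le\tfrac18\mathbf 1_{\{D>1/2\}},\qquad
 \f=u_*-D+\psi\ \text{ is smooth}.
\]
We have $PD\le P\sqrt D\le\frac14$, so $\psi\le\frac12(D-PD)$ everywhere. By
Lemma~\ref{lem:flow}(i),
\[
 P\f-\f=\lambda T+(D-PD)+P\psi-\psi\ge\lambda T+\tfrac12(D-PD).
\]
The difference $\f-\ln|x|$ is a fixed smooth function on projective space.
Hence $|Q\f-P\f|\le Ch^p$ by Corollary~\ref{cor:weak}\,a), applied at scale
$1$. Also $\int(Q\f-\f)\,d\pi_h=T\lambda_h(x)$ by \eqref{eq:furst} and
stationarity. The second claim now follows from \eqref{eq:flux}.
\end{proof}

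It remains to bound $\pi_h(D>C_2^2r)$ from below. To do this we magnify a
neighborhood of the curve $\{\sigma=0\}$, which consists of the $k$th powers of
real linear forms. Put
\[
 N_+=y\partial_s,\qquad N_-=s\partial_y,\qquad
 x_b=s^k+\sum_{j=2}^kb_js^{k-j}y^j\quad(b\in\R^{k-1}),
\]
\[
 \Delta_rx(s,y)=x(s,ry),\qquad \Pi=\Pi_{\theta,r}=e^{\theta(N_+-N_-)/2}\Delta_r .
\]
The exponential here rotates the $(s,y)$ plane by the angle $\theta/2$. The map
$(\theta,b)\mapsto\Pi_{\theta,1}x_b$, with $\theta\in\R/2\pi\mathbb Z$ and $b$
small, parametrizes a tubular neighborhood of the curve in projective space. In
this neighborhood we use the magnified coordinates $(\theta,b)$ of the point
$\Pi_{\theta,r}x_b$.

Let $z_1,\dots,z_k$ be the zeros of $x_b(s,1)$. Their sum is zero, and the
zeros of $\Delta_rx_b(s,1)$ are $rz_j$. Consequently
\begin{equation}\label{eq:coord}
 |b_j|\le C(\sigma/r)^j,\qquad
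 \frac Dr\to D_\infty(b):=\sum_j|\operatorname{Im}z_j|\quad\text{as }r\to0,
\end{equation}
where the convergence is locally uniform in $(\theta,b)$. For
$\f\in C^\infty_c(\R/2\pi\mathbb Z\times\R^{k-1})$, let $\f_r$ be the function
on forms which equals $\f$ in the magnified coordinates and vanishes outside
the neighborhood. Put $\EE=\sum_jjb_j\partial_{b_j}$.

\begin{lemma}\label{lem:gen}
As $h\to0$, uniformly in $x\neq0$,
\[
 \frac{\E\f_r(G_hx)-\f_r(x)}h=(\LL_\infty\f)_r(x)+o(1),
\]
where
\[
 \LL_\infty=\tfrac12(\partial_\theta^2+\EE^2-\EE)
 +\beta_1(\theta)\partial_{b_k}+\beta_2(\theta)\partial_{b_k}^2 .
\]
In case {\rm(A)}, $\beta_1=0$ and $\beta_2=\frac12(2^{-k}k!)^2\E\gamma_k^2$. In
case {\rm(B)}, $\beta_1=2^{-k}k!\,\E\gamma_k$ and $\beta_2=0$.
\end{lemma}

\begin{proof}
Part A. We have $\Delta_r^{-1}N_\pm\Delta_r=r^{\mp1}N_\pm$, and $A_1$ commutes
with $\Delta_r$. With $B=\frac12(r^{-1}N_++rN_-)$ it follows that
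\begin{equation}\label{eq:frame}
 \Pi^{-1}A_1\Pi=A_1\cos\theta-B\sin\theta,\qquad
 \Pi^{-1}A_2\Pi=A_1\sin\theta+B\cos\theta .
\end{equation}
Each $Z_i$ is a bounded combination of $I,A_1,N_+,N_-$. So
$\|\Pi^{-1}Z_i\Pi\|\le C/r$, and hence $\|\Pi^{-1}M\Pi\|\le C\|M\|_r$. Next,
\[
 \f_r\bigl(\Pi\,c\,e^{a(N_+-r^2N_-)/2}x_b\bigr)=\f(\theta+ra,b).
\]
The map $(c,a,b)\mapsto c\,e^{a(N_+-r^2N_-)/2}x_b$, $c\ne0$, depends smoothly on
$r$ and is a local diffeomorphism at $r=0$. So, near any compact set of forms
$x_b$ and uniformly in $\theta$, the functions $\f_r\circ\Pi$ converge with all
derivatives to the function $\bar\f_\theta$ defined by
\[
 \bar\f_\theta(c\,e^{aN_+/2}x_b)=\f(\theta,b).
\]
In particular $[\f_r]_{r,n}\le C_n$ for every $n$.

Part B. We first treat the exact flow. The matrix $A_1$, acting on $x_b$,
induces the vector field $-\EE$. The matrix
$B=\frac12(r^{-1}N_+-rN_-)+rN_-$ induces $\partial_\theta+O(r)$. By
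\eqref{eq:frame}, the fields $X_1$ and $X_2$ converge locally, with all
derivatives, to
\[
 -\cos\theta\,\EE-\sin\theta\,\partial_\theta\qquad\text{and}\qquad
 -\sin\theta\,\EE+\cos\theta\,\partial_\theta .
\]
The squares of these two fields add up to $\partial_\theta^2+\EE^2-\EE$, and
$X_0\f_r=0$. Since $\LL^2\f_r$ is bounded,
\[
 h^{-1}(P_h\f_r-\f_r)=\tfrac12\bigl((\partial_\theta^2+\EE^2-\EE)\f\bigr)_r+o(1).
\]

Part C. Apply Theorem~\ref{thm:ito} with $n=2p+3$ to both $R$ and $S$. As
$(\sqrt h/r)^{2p+2}=h$, we get
\[
 h^{-1}\bigl(\E\f_r(G_hx)-P_h\f_r(x)\bigr)
 =r^{2p+2}(\TT^R_{2p+2}-\TT^S_{2p+2})\f_r(x)+o(1).
\]
The main term vanishes outside the support of $\f_r$. By \eqref{eq:frame},
\[
 r\Pi^{-1}A_1\Pi\to-\tfrac12N_+\sin\theta,\quad
 r\Pi^{-1}A_2\Pi\to\tfrac12N_+\cos\theta,\quad
 r^2\Pi^{-1}A_0\Pi\to\tfrac18N_+^2 .
\]
By Part A, $r^{2p+2}\TT^R_{2p+2}\f_r(\Pi x_b)$ therefore converges uniformly to
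the mean of the Taylor coefficient of $z^{2p+2}$ in
\begin{equation}\label{eq:symbol}
 \bar\f_\theta\bigl(R_\theta(zN_+/2)x_b\bigr)
 =\bar\f_\theta\Bigl(\exp\Bigl(\sum_{n\ge2}\gamma_n(zN_+/2)^n\Bigr)x_b\Bigr).
\end{equation}
The term $n=1$ has dropped out because $\bar\f_\theta$ is invariant under
$e^{aN_+}$. For the same reason the method $S$ contributes zero.

Now $N_+^{k+1}=0$ and $N_+^kx_b=k!\,y^k$. In case (A), by \eqref{eq:gamma}, the
only effect of the exponential in \eqref{eq:symbol} is to add
$2^{-k}k!\,\gamma_kz^k$ to $b_k$. The mean coefficient of $z^{2k}$ is then
$\beta_2\partial^2_{b_k}\f$. In case (B), only indices $n>p+1$ occur in the sum,
so products of two terms have degree greater than $k=2p+2$. The mean
coefficient of $z^k$ is then $\beta_1\partial_{b_k}\f$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\pi$ be a probability measure with $\int\LL_\infty\f\,d\pi=0$ for all
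$\f\in C_c^\infty$. Then $D_\infty$ is unbounded on the support of $\pi$.
\end{lemma}

\begin{proof}
The identity extends to every smooth $\f$ for which $\f$, $\EE\f$,
$\partial_{b_k}\f$ and $\LL_\infty\f$ are bounded. To see this, multiply $\f$ by
cutoffs $\chi(b_2/n^2,\dots,b_k/n^k)$, whose $\EE$-derivatives are bounded
uniformly in $n$, and use dominated convergence.

Let $2\le j<k$, and let $\mu$ be the image of $\pi$, restricted to
$\{b_j\ne0\}$, under the map $j^{-1}\ln|b_j|$. Testing with
$f(j^{-1}\ln|b_j|)$, $f\in C_c^\infty(\R)$, gives $\mu''+\mu'=0$ in the sense of
distributions. So $\mu$ has density $c_1+c_2e^{-t}$, and being finite it is
zero. Thus $\pi$ is concentrated on the forms $s^k+b_ky^k$. For these
$D_\infty=c|b_k|^{1/k}$, where $c$ depends only on $k$ and the sign of $b_k$,
and $c>0$ unless $k=2$ and $b_k<0$.

For real $\eta$ consider the operator
$\frac12\partial_\theta^2+\eta\beta_1+\eta^2\beta_2$ on the circle. Let
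$\mu_\eta$ be its largest eigenvalue and $\psi>0$ a corresponding eigenfunction.
By Assumption~\ref{as:defect} and the variational principle, we can choose
$\eta$ with $\mu_\eta>k^2/8$. In case (A), which is the only case allowing
$k=2$, we take $\eta>0$. With $t=\eta b_k$,
\[
 \LL_\infty(\psi e^t)=
 \Bigl(\mu_\eta+\frac{k^2}2t^2+\frac{k(k-1)}2t\Bigr)\psi e^t>0 .
\]
If $t$ were bounded above on the support of $\pi$, we could cut off $e^t$
beyond that bound and obtain an admissible $\f$ with
$\int\LL_\infty\f\,d\pi>0$. Hence $\eta b_k$ is unbounded above on the support,
and so is $D_\infty$.
\end{proof}

\subsubsection{Conclusion of the proof}
The value of $\lambda(x)$ was found in Lemma~\ref{lem:flow}. Since $h^p=o(r)$,
Lemma~\ref{lem:lower} reduces the theorem to showing that $\pi_h(D>C_2^2r)$ is
bounded away from zero for small $h$, uniformly in $x$ and $\kappa$.

Suppose that it tends to zero along some sequence of triples $(h,x,\kappa)$
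with $h\to0$. By the first estimate of Lemma~\ref{lem:lower} and by
\eqref{eq:coord}, the mass of $\pi_h$ outside the tubular neighborhood tends to
zero, and the measures $\pi_h$ are tight in the magnified coordinates. Pass to
a subsequence along which they converge to a probability measure $\pi$.
Stationarity of $\pi_h$ and Lemma~\ref{lem:gen} give
$\int\LL_\infty\f\,d\pi=0$ for all $\f\in C_c^\infty$.

By Lemma~\ref{lem:limit}, there is a bounded open set $O$ with $\pi(O)>0$ on
which $D_\infty>C_2^2+1$. By \eqref{eq:coord}, $D>C_2^2r$ on $O$ for small $h$.
Hence
\[
 \liminf\pi_h(D>C_2^2r)\ge\pi(O)>0 .
\]
This contradiction proves Theorem~\ref{thm:sharp}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
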